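\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Exa}[Lem]{Example}
\newtheorem{Rem}[Lem]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dv}{div}
\newcommand{\AJ}{\mathrm{AJ}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\X}{\mathcal X}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\J}{\mathcal J}
\newcommand{\N}{\mathcal N}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\Z}{\mathcal Z}
\renewcommand{\L}{\mathcal L}
\renewcommand{\O}{\mathcal O}
\newcommand{\ze}{\mathbb Z}
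\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\ol}{\overline}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{Abel maps for varieties of compact type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Coelho and Pacini extended the Abel maps of a smoothing of a stable curve of compact type over the special fiber, and proved that the limit is independent of the smoothing. We prove their theorem in every dimension, together with its converse. For a smoothing of a simple normal crossing variety, in any characteristic, the Abel maps extend to the Chow schemes of divisors if and only if the dual complex has trivial first integral homology. Over the complex numbers we also treat cycles of every dimension and arbitrary special fibers. There the extension exists modulo an explicit finite group, and we show that in general a quotient is necessary.
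\end{abstract}

\section{Introduction}

\subsection{Abel maps of singular varieties}

The Abel map of a smooth projective variety takes an effective divisor $D$ to the line bundle $\O(D)$. When the variety degenerates, $D$ has a limit cycle on the special fiber. We study whether this cycle determines the limit of $\O(D)$, and whether it does so by means of a morphism.

For a smoothing $\C\to B$ of a stable curve $C$ of compact type, Coelho and Pacini gave a positive answer in \cite[Theorem 1.1]{CP}. They extended the $d$-th Abel map to the whole of $\C^d$. On the special fiber their map has quasistable values, is independent of the smoothing, and factors through the symmetric product $S^d(C)$. Integral curves had been treated in \cite{AK}, and degree one in \cite{CE} and \cite{CCE}. For other nodal curves the limit may depend on the smoothing, as Caporaso showed in \cite{Ca}, and the source has to be blown up. Such resolutions are studied in degree two in \cite{CEP}, for two components in \cite{ACP}, and by tropical methods in \cite{AP} and \cite{AAP}.

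All of these papers concern curves. In higher dimension, limits of line bundles are considered by Chowdhury \cite{Ch} and Xie \cite{Xie}, and limit cycles of divisors by Esteves \cite{E09}. The closest work for cycles of higher codimension is that of Green, Griffiths and Kerr \cite{GGK}, continued in \cite{dA}. They compute the limit of the Abel--Jacobi invariant along a single one-parameter family of cycles, using a class in the motivic cohomology of the special fiber. That class carries more information than the limit cycle. Our problem is to extend the map to the space of all cycles at once.

\subsection{The main result}

Let $R$ be a complete discrete valuation ring with fraction field $K$ and algebraically closed residue field $k$, of any characteristics, and set $B:=\Spec R$. Let $X$ be a simple normal crossing (snc) variety of dimension $n\ge1$ over $k$, with components $X_i$ and dual complex $\Delta_X$. We say that $X$ is \emph{of compact type} if
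$$H_1(\Delta_X,\ze)=0.$$
For a curve, this says that the dual graph is a tree.

Let $f\colon\X\to B$ be a smoothing of $X$; in particular, $\X$ is regular. Fix an embedding $\X\subset\PP^N_B$ such that
\begin{equation}\label{ample}
H^j(X_i,\O(-j))=0\quad\text{for all $i$ and $0<j<n$.}
\end{equation}
This is automatic if $n=1$ or if $k$ has characteristic zero, and it always holds after a Veronese embedding of large degree.

Let $\Div^d$ be the scheme of effective divisors of degree $d$ on $\X_K$. Chow forms give a morphism $\ch\colon\Div^d\to\PP_d$ to a projective space over $B$. We call its scheme-theoretic image $\Ch^d_f$ the \emph{Chow scheme} of $f$. The special fiber of $\Ch^d_f$ parametrizes the limit cycles, with no condition on their position with respect to the singularities of $X$. Let $\Pic_f$ be the relative Picard scheme and $\alpha^d_f\colon\Div^d\to\Pic_f$ the Abel map. An \emph{extension} of $\alpha^d_f$ is a $B$-morphism from $\Ch^d_f$ whose composition with $\ch$ is $\alpha^d_f$.

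Choose a component $X_0$ and rational weights $a_i$ with $\sum a_i=1$. These choices define quasistable line bundles on $X$ (see Section \ref{bundles}). Let $J_f\subseteq\Pic_f$ be the open subscheme obtained by removing the other line bundles from the special fiber.

\begin{Thm}\label{Main}
Let $f\colon\X\to B$ be a smoothing of a snc variety $X$ of any dimension. Then $\alpha^d_f$ has an extension $\Ch^d_f\to\Pic_f$ for every $d\ge1$ if and only if $X$ is of compact type. In this case, for every choice of $X_0$ and of the weights, there is a unique extension
$$\ol{\alpha^d_f}\colon\Ch^d_f\lra J_f,$$
and it has the following properties.
\begin{itemize}
\item[(i)] The image of a limit cycle $Z$ is the unique quasistable line bundle $L$ on $X$ such that $c_1(L)\cap[X]=[Z]$ in $CH_{n-1}(X)$. In particular, it is independent of $f$.
\item[(ii)] Two limit cycles have the same image if and only if they are rationally equivalent on $X$.
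\end{itemize}
\end{Thm}

If $n=1$, then $\Ch^d_f$ is the relative symmetric product (Lemma \ref{sym}). Its special fiber is reduced and connected, so it is sent to a single quasistable multidegree, by a morphism independent of $f$. With the canonical weights, this is \cite[Theorem 1.1]{CP} over the completed base. Two phenomena appear only for $n\ge2$. The dual graph of a variety of compact type may contain cycles. Moreover, the torsion of $H_1(\Delta_X,\ze)$ is an obstruction, so the compactness of $\Pic^0(X)$ is not sufficient (Example \ref{godeaux}).

\smallskip

Our second result concerns cycles of any dimension $r$, and makes no assumption on the singularities of the special fiber. Let $B$ now be a smooth complex algebraic curve and $0\in B$. Let $f\colon\X\to B$ be projective and flat with connected fibers $X_b$ of dimension $n$. Assume that $\X$ is smooth and that $X_b$ is smooth for $b\ne0$. The scheme $X:=f^{-1}(0)$ may be non-reduced. Let $\DD$ be a small disc around $0$.

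We say that $f$ is \emph{of compact type in dimension $r$} if the monodromy around $0$ is trivial on $H_{2r+1}(X_b,\Q)$. This is exactly the condition for the intermediate Jacobians $J_r(X_b)$, $b\ne0$, to extend to a smooth family of compact tori $\J\to\DD$. The scheme $X$ has an intermediate Jacobian $J_r(X)$ and an Abel--Jacobi map $\AJ_X$ of its own, recalled in Section \ref{AJsing}. Let $\Z_r$ be the space of triples $(b,Z,Z')$, where $b\in\DD$ and $Z,Z'$ are effective $r$-cycles on $X_b$ which are homologous in $X_b$. We give it the reduced structure induced by the Chow variety. Let $\Z_r^{\lim}$ be the closure of the part with $b\ne0$. Finally, let $G_r$ be the torsion subgroup of the cokernel of the specialization map
$$H_{2r+1}(X_b,\ze)\lra H_{2r+1}(X,\ze)/\text{torsion}.$$

\begin{Thm}\label{Cycles}
Assume that $f$ is of compact type in dimension $r$.
\begin{itemize}
\item[(i)] There are a smooth family of compact tori $\J'\to\DD$ with central fiber $J_r(X)$, and a homomorphism $\sigma\colon\J\to\J'$ with kernel $G_r$ on each fiber, such that the following map is holomorphic:
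$$\Z_r\lra\J',\qquad(b,Z,Z')\mapsto
\begin{cases}
\sigma(\AJ_{X_b}(Z-Z'))&\text{if }b\ne0,\\
\AJ_X(Z-Z')&\text{if }b=0.
\end{cases}$$
In particular, its restriction to the special fiber is independent of $f$.
\item[(ii)] The Abel--Jacobi map of the smooth fibers extends to a holomorphic map $\Z_r^{\lim}\to\J/G_r$, and to a holomorphic map from the normalization of $\Z_r^{\lim}$ to $\J$.
\item[(iii)] Whenever $0<r<n$, there is such an $f$, with $X$ snc, for which the Abel--Jacobi map has no continuous extension $\Z_r^{\lim}\to\J$.
\end{itemize}
\end{Thm}

The group $G_r$ measures the failure of the local invariant cycle theorem with integer coefficients, a phenomenon investigated by Arapura, Greer and Zhang \cite{AGZ}. We do not claim that, for each given $f$, it is the smallest group for which (ii) holds.

Theorem \ref{Main} is proved in Section \ref{divisors} and Theorem \ref{Cycles} in Section \ref{cycles}. The first proof is algebraic, while the second uses Hodge theory.

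\subsection{Notation and Terminology}

Until Section \ref{cycles} we work over $B=\Spec R$, and $t$ is a uniformizer of $R$.

A \emph{snc variety} is a connected projective $k$-scheme $X$ with smooth components which is, \'etale locally, a reduced union of coordinate hyperplanes in $\mathbb A^{n+1}$. The complex $\Delta_X$ has a vertex $i$ for each $X_i$, an edge $e$ for each connected component $X_e$ of a double intersection, a triangle $\tau$ for each connected component $X_\tau$ of a triple intersection, and so on. Degrees are taken with respect to $\O(1)$.

A \emph{smoothing} of $X$ is a flat projective morphism $f\colon\X\to B$ with $\X$ regular and special fiber $X$. Near any point of $X$, the scheme $\X$ is \'etale over $R[x_0,\dots,x_n]/(x_0\cdots x_m-t)$, where $x_0,\dots,x_m$ are equations of the components through that point. So $\X_K$ is smooth and $f$ has a section. By \cite[Theorem 8.2.2]{BLR}, $\Pic_f$ is a scheme locally of finite type over $B$, and it carries a universal line bundle. The scheme $\Div^d$ is projective over $K$, and possibly non-reduced.

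A divisor is \emph{vertical} if it is supported on the special fiber. A \emph{twister} is a line bundle of the form $\O_\X(\sum m_iX_i)|_X$. An \emph{Artin algebra} is a local Artinian $R$-algebra with residue field $k$.

\section{Technical background}

In this section $f\colon\X\to B$ is a smoothing of a snc variety $X$.

\subsection{Line bundles on the special fiber}\label{bundles}

A constant Zariski sheaf on $X$ has a flasque resolution by the sums of the constant sheaves on the $X_i$, on the $X_e$, and so on. Its cohomology is therefore that of $\Delta_X$. Consider the diagonalizable group scheme over $B$
$$G_X:=\Hom(H_1(\Delta_X,\ze),\mathbb G_m).$$
It is trivial exactly when $X$ is of compact type. For an Artin algebra $A$, the inclusion of the constant sheaf $A^*$ in $\O^*_{\X_A}$ gives a homomorphism
$$\iota\colon G_X(A)=H^1(\Delta_X,A^*)\lra\Pic(\X_A).$$

\begin{Lem}\label{kernel}
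If $tA=0$, then $\iota$ is an isomorphism onto the kernel of the restriction $\Pic(X_A)\to\prod_i\Pic(X_{i,A})$.
\end{Lem}

\begin{proof}
A section of a line bundle on $X_A$ is a collection of sections on the components which agree on the double loci. If the bundle is trivialized on each component, its gluing along $X_{e,A}$ is a global unit, hence an element of $A^*$. These constants form a cocycle, and a change of trivializations alters it by an arbitrary coboundary. The resulting map is inverse to $\iota$.
\end{proof}

The \emph{multidegree} of a line bundle $L$ on $X$ is the tuple of the numbers $d_i:=\deg(c_1(L)\cap[X_i])$. Set $d:=\sum d_i$. For a set $Y$ of vertices, let $k_Y$ be the sum of the degrees of the $X_e$ such that $e$ has exactly one end in $Y$. We say that $L$ is \emph{quasistable} if
$$\sum_{i\in Y}(d_i-da_i)\ge-\frac{k_Y}{2}$$
for each non-empty proper subset $Y$, with strict inequality when $0\in Y$.

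Cut $\X$ with $n-1$ hyperplanes over $R$ whose reductions are general. By Bertini's theorem we get a smoothing $\C\to B$ of a nodal curve $C$, with one smooth component $C_i$ in each $X_i$. We call it a \emph{general curve section}. Note that $C$ need not be of compact type when $X$ is. The bundle $L$ is quasistable if and only if $L|_C$ is $C_0$-quasistable in the sense of Esteves, and twisters restrict to the corresponding twisters. Hence \cite[Theorem 32]{E01} (see also \cite[Section 2.3]{CEP}) gives the following.
\begin{itemize}
\item[(T)] For each $L$ there is a divisor $\sum m_iX_i$, unique up to multiples of $X$, such that $L\otimes\O_\X(\sum m_iX_i)|_X$ is quasistable. It depends only on the multidegree of $L$.
\end{itemize}

\begin{Prop}\label{abel}
Assume that $X$ is of compact type, and let $Z$ be an $(n-1)$-cycle on $X$. There is at most one pair consisting of a quasistable line bundle $L$ and a collection of divisors $Z_i$ on the $X_i$ such that
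$$Z=\sum Z_i\quad\text{and}\quad L|_{X_i}\simeq\O_{X_i}(Z_i)\text{ for all }i.$$
In particular, at most one quasistable $L$ satisfies $c_1(L)\cap[X]=[Z]$.
\end{Prop}

\begin{proof}
The difference of two such pairs is a line bundle $M$ with divisors $W_i$ such that $M|_{X_i}\simeq\O(W_i)$ and $\sum W_i=0$. The $W_i$ are then supported on the double loci. Moreover, there is an integral $1$-cochain $c$ on $\Delta_X$ such that, for an edge $e$ oriented from $i$ to $j$, the multiplicity of $X_e$ is $c(e)$ in $W_i$ and $-c(e)$ in $W_j$.

\smallskip
\emph{First step}. We prove that $c$ is a cocycle. We may assume $n\ge2$. Fix $e$ as above, and let $\nu_i,\nu_j$ be the degrees of the normal bundles of $X_e$ in $X_i,X_j$. Set $w_\tau:=\deg X_\tau>0$. Since $\O_\X(X)|_{X_e}$ is trivial,
$$\nu_i+\nu_j=-\sum_{\tau\supset e}w_\tau.$$
For $\tau\supset e$, let $e^\tau_i$ and $e^\tau_j$ be the sides going from $i$ and $j$ to the third vertex. Computing the degree of $M|_{X_e}$ on $X_i$ and on $X_j$, we find
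$$c(e)\nu_i+\sum_{\tau\supset e}w_\tau c(e^\tau_i)=-c(e)\nu_j+\sum_{\tau\supset e}w_\tau c(e^\tau_j).$$
The two equalities give $\sum_{\tau\supset e}w_\tau\,\delta c(\tau)=0$, where each $\tau$ is oriented compatibly with $e$. Multiply by $c(e)$ and sum over the edges. The result is
$$\sum_\tau w_\tau\,\delta c(\tau)^2=0,$$
so $\delta c=0$.

\smallskip
\emph{Second step}. As $H^1(\Delta_X,\ze)=0$, there are integers $m_i$ with $c(e)=m_j-m_i$. Thus $M$ and the twister $\O_\X(\sum m_iX_i)|_X$ agree on every component, and they are isomorphic by Lemma \ref{kernel}. Since $M$ is the difference of two quasistable bundles, (T) shows that the $m_i$ are all equal. Hence $M$ is trivial and $c=0$.

Finally, $c_1(L)\cap[X]=[Z]$ holds precisely when divisors $Z_i$ as in the statement exist, by the definition of rational equivalence.
\end{proof}

\subsection{Limits of line bundles}

Let $R'$ be a discrete valuation ring dominating $R$, with uniformizer $\pi$, fraction field $K'$ and ramification index $\epsilon$. The scheme $\X_{R'}$ is normal, but usually not regular. We keep the notation $X_i$ for the components of its special fiber. The next lemma is a case of the well-known description of the class group of a toric singularity.

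\begin{Lem}\label{local}
Let $p$ be a point of the special fiber of $\X_{R'}$.
\begin{itemize}
\item[(i)] A divisor $\sum m_iX_i$ is Cartier at $p$ if and only if the $m_i$ with $p\in X_i$ are congruent to each other modulo $\epsilon$. It is then defined at $p$ by a Laurent monomial in $\pi,x_0,\dots,x_m$.
\item[(ii)] Every Weil divisor becomes Cartier at $p$ after adding a vertical divisor.
\end{itemize}
\end{Lem}

\begin{proof}
Let $\O$ be the local ring at $p$. Rescale $x_0$ so that $x_0\cdots x_m=\pi^\epsilon$, and set
$$\O':=\O[u_0,\dots,u_m]/(u_0^\epsilon-x_0,\dots,u_m^\epsilon-x_m,\ u_0\cdots u_m-\pi).$$
This ring is local. It is regular, being essentially \'etale over
$$R'[u_0,\dots,u_m,x_{m+1},\dots,x_n]/(u_0\cdots u_m-\pi).$$
It is graded by $(\ze/\epsilon)^{m+1}/\langle(1,\dots,1)\rangle$, its part of degree zero is $\O$, and its other graded parts lie in the maximal ideal.

An equation of $\sum m_iX_i$ is the product of $\prod u_i^{m_i}$ and a homogeneous unit of $\O'$. Such a unit has degree zero, which gives the congruences. The converse follows from $\dv(x_i)=\epsilon X_i$ and $\dv(\pi)=\sum X_i$.

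For (ii), let $I\subset\O$ be a divisorial ideal. The reflexive hull of $I\O'$ is graded and principal, so it has a homogeneous generator. Multiply this by a monomial in the $u_i$ to obtain an element $g\in\O$. Since the generic fiber is smooth, $I[1/\pi]$ is invertible. Therefore $I\O'[1/\pi]=g\O'[1/\pi]$, and in degree zero we get $I[1/\pi]=g\O[1/\pi]$.
\end{proof}

\begin{Prop}\label{limits}
The scheme $J_f$ is separated. If $X$ is of compact type, then every line bundle on $\X_{K'}$ extends to a line bundle on $\X_{R'}$ with quasistable special fiber.
\end{Prop}

\begin{proof}
Two extensions of a line bundle on $\X_{K'}$ differ by a vertical Cartier divisor. By Lemma \ref{local} (i) and the connectedness of $X$, this divisor comes from $\X$, up to a multiple of $\dv(\pi)$. So (T) gives the valuative criterion of separatedness for rings dominating $R$. The remaining cases hold because the fibers of $\Pic_f$ are separated.

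Let $\mathcal F$ be the Zariski sheaf, on the special fiber, of vertical Cartier divisors of $\X_{R'}$. By Lemma \ref{local} (i) there is an exact sequence
$$0\lra\bigoplus_i\ze_{X_i}\stackrel{\epsilon}{\lra}\mathcal F\lra\ze/\epsilon\lra0.$$
The first sheaf is flasque. Hence $H^1(\mathcal F)$ injects into $H^1(\Delta_X,\ze/\epsilon)$, which is zero if $X$ is of compact type. Given a Weil divisor $D$ on $\X_{R'}$, the vertical divisors $V$ with $D+V$ Cartier form an $\mathcal F$-torsor, by Lemma \ref{local} (ii). This torsor has a global section, so the line bundle $\O(D_{K'})$ extends. We conclude by (T).
\end{proof}

\subsection{Chow forms}

The space $\PP_d$ parametrizes forms of degree $d$ in each of $n$ variable hyperplanes of $\PP^N$. We use the following properties; see \cite[Section 5.4]{GIT} and \cite{KM}. A $T$-flat coherent sheaf on $\PP^N_T$, whose fibers have dimension at most $n-1$ and associated $(n-1)$-cycle of degree $d$, has a Chow form $F\in\PP_d(T)$. It commutes with base change and is multiplicative in short exact sequences. Over a field it is the classical Chow form of the cycle. If $h_1,\dots,h_{n-1}$ is a regular sequence of linear forms on the fibers of the sheaf, then $F(h_1,\dots,h_{n-1},\cdot)$ is the Chow form of its restriction to their zero locus. The Chow form of a sum of points $\sum q_j$ is $h\mapsto\prod h(q_j)$.

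The local generators used in the next proof appear in the work of Ran \cite{Ran}.

\begin{Lem}\label{sym}
Let $\C\subset\PP^N_B$ be a smoothing of a snc curve $C$. Then the Chow form defines a closed immersion of the relative symmetric product $S^d(\C)$.
\end{Lem}

\begin{proof}
By properness it suffices to consider the special fiber, which is $S^d(C)$ because $\C$ is flat. The map is injective on points. Let $O$ be the complete local ring of $S^d(C)$ at $z=\sum m_p\,p$, and let $O'\subseteq O$ be the image of the complete local ring of the target. We must prove $O'=O$.

Work in an affine chart of $\PP^N$ containing $z$, and let $q_1,\dots,q_d$ be the tautological points. For each affine function $\ell$, the polynomial $\prod_j(\lambda-\ell(q_j))$ belongs to $O'[\lambda]$. Suppose that $\ell$ separates the points of $z$. By Hensel's lemma, $O'$ then contains the elementary symmetric functions of the values of $\ell$ at the $m_p$ points $q_j$ near $p$. These functions are polynomial in $\ell$, so the same holds for every $\ell$.

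The ring $O$ is a completed tensor product of factors indexed by $p$. If $p$ is smooth, the symmetric functions of a local parameter $\ell$ generate its factor. If $p$ is a node, the factor is the ring of symmetric elements of
$$k[[x_j,y_j:1\le j\le m_p]]/(x_jy_j:1\le j\le m_p).$$
Here the orbit sum of a monomial is the product of a symmetric polynomial in the $x_j$ and one in the $y_j$. So the elementary symmetric functions of the $x_j$ and of the $y_j$ are topological generators. Taking $\ell$ with linear part $x$ or $y$ at $p$, we obtain them in $O'$ up to terms of higher degree. Hence $O'=O$.
\end{proof}

\section{Abel maps for varieties of compact type}\label{divisors}

\subsection{The construction of the $d$-th Abel map}

Assume that $X$ is of compact type. Let $\Gamma$ be the scheme-theoretic image of
$$(\ch,\alpha^d_f)\colon\Div^d\lra\PP_d\times_BJ_f,$$
and let $\L$ be the universal line bundle on $\X_\Gamma$. Our aim is to prove that $\Gamma\to\PP_d$ is a closed immersion.

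\begin{Def}
Let $\gamma\in\Gamma(k)$ and $A:=\widehat\O_{\Gamma,\gamma}$. A \emph{test ring} at $\gamma$ is a finite local $K$-algebra $E$, with an $R$-homomorphism $A\to E$ and a divisor $\D\in\Div^d(E)$ lying over the induced point of $\Gamma(E)$.
\end{Def}

By flatness, $A$ injects into the ring of functions of $\Div^d\times_\Gamma\Spec A$. This scheme is of finite type over the Jacobson ring $A[1/t]$, so its closed points have residue fields finite over $K$. Their infinitesimal neighborhoods are test rings. It follows that
\begin{equation}\label{test}
\text{an element of $A$ which vanishes in every test ring is zero.}
\end{equation}

We fix notation for a test ring $E$. Let $\mathfrak n$ be its maximal ideal, $R'$ the valuation ring of $E/\mathfrak n$, and $E^+\subset E$ the preimage of $R'$. The ring $E^+$ is the filtered union of the finite $R$-subalgebras of $E$, and the image of $A$ is one of them. Let $\pi\in E^+$ lift a uniformizer of $R'$. Let $s$ be a section of $\L_E$ defining $\D$. Modulo $\mathfrak n$ it is a rational section of $\L_{R'}$, with some order $\nu_i$ along $X_i$. Set
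$$s_i:=\pi^{-\nu_i}s.$$

\begin{Lem}\label{points}
Write $\gamma=(Z,L)$. Let $Z_i$ be the divisor of the rational section of $L|_{X_i}$ induced by $s_i$. Then $Z=\sum Z_i$. Consequently $c_1(L)\cap[X]=[Z]$, and both $L$ and the $Z_i$ are determined by $Z$.
\end{Lem}

\begin{proof}
Let $D$ be the closure in $\X_{R'}$ of the reduction of $\D$ modulo $\mathfrak n$. Then $Z$ is the cycle of the special fiber of $D$. Consider the two-dimensional local ring of $\X_{R'}$ at a point of codimension one in $X$, and express $s$ there as a rational function $g$. The orders of the tame symbols of $g$ and $\pi$ at the primes of height one add up to zero \cite[Chow Homology, Key Lemma]{Stacks}. The vertical primes contribute the multiplicity of $\sum Z_i$, and the horizontal ones contribute minus the multiplicity of $Z$. This proves the equality. The last assertion is Proposition \ref{abel}.
\end{proof}

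\begin{Lem}\label{proper}
The scheme $\Gamma$ is proper over $B$.
\end{Lem}

\begin{proof}
We first check that it is of finite type. Its generic fiber is proper. For $(Z,L)\in\Gamma(k)$, the bundle $L$ is quasistable of total degree $d$, so only finitely many multidegrees occur. Suppose $n\ge2$, and set $H:=\O(1)$. As $\Div^d$ is of finite type, the number $\sum_iL^2H^{n-2}X_i$ takes finitely many values. By the Hodge index theorem each summand is bounded above, hence bounded. The intersection form is negative definite on the orthogonal complement of $H$, so $L|_{X_i}$ lies in finitely many numerical classes. The latter also holds for $n=1$. The morphism $\Pic_X\to\prod\Pic_{X_i}$ is of finite type \cite[XII, Th\'eor\`eme 1.1]{SGA6}. Therefore the special fiber of $\Gamma$ is quasi-compact as well.

Since $\Gamma_K$ is dense in $\Gamma$ and proper over $K$, it remains to check the valuative criterion for discrete valuation rings dominating $R$. This follows from Proposition \ref{limits} and the properness of $\PP_d$.
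\end{proof}

The next proof restricts to a curve section $C$ and works modulo the torus $G_C$. This device is suggested by Raynaud's uniformization of degenerating Jacobians.

\begin{Lem}\label{unramified}
The projection $\Gamma\to\PP_d$ is unramified at every $\gamma=(Z,L)\in\Gamma(k)$.
\end{Lem}

\begin{proof}
\emph{First step}. Choose a general curve section $\C$, cut by $h_1,\dots,h_{n-1}$, such that $C$ meets the support of $Z$ in a finite set. The linear projection $F\mapsto F(h_1,\dots,h_{n-1},\cdot)$ is defined at $Z$. On a test ring, it gives the Chow form of the relative Cartier divisor $\D\cap\C_E$. By (\ref{test}) and Lemma \ref{sym}, it induces a morphism $\Spec A\to S^d(\C)$. Let $O$ be the complete local ring of $S^d(\C)$ at the image of $\gamma$, and let $\rho\colon O\to A$ be the induced map. By Lemma \ref{sym} again, the image of $\rho$ is contained in that of $\widehat\O_{\PP_d,Z}$.

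\smallskip
\emph{Second step}. We define a formal line bundle $M$ on $\C$ over $O$. Among the $d$ tautological points, those near smooth points of $C$ add up to a relative Cartier divisor $Q$, defined over $O$.

Let $p$ be a node of $C$, lying on $C_i$ and $C_{i'}$. Choose $x,y\in\O_{\C,p}$ with $xy=t$, such that $y$ defines $C_i$ and $x$ defines $C_{i'}$. Let $(x_j,y_j)$, for $1\le j\le m$, be the coordinates of the tautological points near $p$; we allow $m=0$. Let $\mu$ and $\mu'$ be the multiplicities at $p$ of $Z_i|_{C_i}$ and $Z_{i'}|_{C_{i'}}$. By Lemma \ref{points}, they depend only on $\gamma$. Set
$$g_p:=x^{\mu}\prod_{j=1}^m\Big(1-\frac{x_j}{x}\Big),\qquad g'_p:=y^{\mu'}\prod_{j=1}^m\Big(1-\frac{y_j}{y}\Big).$$
These expressions are symmetric, so their coefficients lie in $O$. Over an Artinian quotient of $O$, they are units at the generic points of $C_i$ and $C_{i'}$ respectively. Thus the pair $(g_p,g'_p)$ defines a Cartier divisor supported at $p$. Let $M$ be the compatible system of line bundles associated with the sum of $Q$ and these divisors.

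\smallskip
\emph{Third step}. Let $E$ be a test ring. After a finite flat extension of $E$, we may write $\D\cap\C_E=q_1+\dots+q_d$ with $q_j\in\C(E)$. We claim that there is a finite $R$-subalgebra $A_1\subset E$, containing the image of $A$, over which the formal line bundle $\L|_\C\otimes M^{-1}$ comes from a point of $G_C(A_1)$ by means of $\iota$.

The reductions of the $q_j$ extend over $R'$. Since $\mathfrak n\subset E^+$, the $q_j$ extend over $E^+$, and their sum is the point of $S^d(\C)$ given by $\rho$. For $p\in C$, let $\O_p$ be the local ring of $\C_{E^+}$. The ideal $\mathfrak n\O_p[1/t]$ is nilpotent and contained in $\O_p$. Hence a generator of a line bundle over $\O_p[1/t]$ is a generator over $\O_p$ as soon as this is true modulo $\mathfrak n$. As $C_i$ is not contained in the support of $Z$, it follows that $s_i$ generates $\L|_\C(-Q)$ at every point of $C_i$ which is not a node.

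Now let $p$ be a node, with the notation of the second step. In $\O_p[1/t]$ the product $\prod_j(x-x_j)$ is an equation of $\D\cap\C_E$. So, modulo $\mathfrak n$, the divisor of $s/\prod_j(x-x_j)$ is vertical and Cartier at $p$. By Lemma \ref{local} (i), there are integers $\alpha,\beta$ and a generator $\eta$ of $\L|_\C$ over $\O_p$ such that
$$s=\pi^\alpha x^\beta\prod_j(x-x_j)\cdot\eta.$$
We have $x=t/y$ and $x-x_j=-x_j(1-y_j/y)$. At the generic points of $C_i$ and $C_{i'}$ respectively, we get
$$s_i=c_p\,x^{\beta+m}\prod_j\Big(1-\frac{x_j}{x}\Big)\eta,\qquad
s_{i'}=c'_p\,y^{-\beta}\prod_j\Big(1-\frac{y_j}{y}\Big)\eta,$$
with constants $c_p,c'_p\in E^*$. These are units of $E^+$, because $s_i$ and $s_{i'}$ are generators at those points. Restricting to $C$, we see that $\beta+m=\mu$ and $-\beta=\mu'$. Thus $s_i=c_pg_p\eta$ and $s_{i'}=c'_pg'_p\eta$.

Finitely many open sets and sections are involved, so all of this holds over some $A_1\subset E^+$. Over the Artinian quotients of $A_1$, the $s_i$ form a meromorphic section of $\L|_\C$. Its divisor differs from the one defining $M$ by the constant pairs $(c_p,c'_p)$. The claim follows.

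\smallskip
\emph{Fourth step}. By the third step, the closed fiber of $\L|_\C\otimes M^{-1}$ is a point of $G_C(k)$. Let $P$ and $P'$ be the complete local rings of $\Pic_{\C/B}$ and of $G_C$ at that point. By Lemma \ref{kernel} applied to $C$, the map $\iota$ is injective on tangent vectors, so $P\to P'$ is surjective. The bundle $\L|_\C\otimes M^{-1}$ defines a map $P\to A$. By the third step and (\ref{test}), this map factors through $P'$.

Let $v\colon A\to k[\varepsilon]$ be a tangent vector to the fiber of $\Gamma\to\PP_d$. By the first step, $M_v$ is a constant deformation. By the factorization just obtained, $\L_v$ and $M_v$ agree on each $C_i$. So $\L_v|_{C_i}$ is constant. The Koszul complex of $C_i\subseteq X_i$ and (\ref{ample}) show that $H^1(X_i,\O)\to H^1(C_i,\O)$ is injective. Hence $\L_v|_{X_i}$ is constant for every $i$. Since $X$ is of compact type, $\L_v$ is constant by Lemma \ref{kernel}. Thus $v=0$.
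\end{proof}

\begin{Thm}\label{extension}
If $X$ is of compact type, then $\alpha^d_f$ has a unique extension $\Ch^d_f\to J_f$, and it satisfies (i) and (ii) of Theorem \ref{Main}.
\end{Thm}

\begin{proof}
By Lemmas \ref{points}, \ref{proper} and \ref{unramified}, the morphism $\Gamma\to\PP_d$ is proper, and its fiber over each $k$-point is empty or a reduced point. All closed points of $\PP_d$ are $k$-points, so the morphism is a closed immersion. Its image is $\Ch^d_f$, and the second projection of $\Gamma$ is the required extension. It is unique because $J_f$ is separated. Property (i) follows from Lemma \ref{points} and Proposition \ref{abel}, and it implies (ii).
\end{proof}

\subsection{Varieties not of compact type}

The following proposition completes the proof of Theorem \ref{Main}.

\begin{Prop}\label{converse}
If $X$ is not of compact type and $d=m\deg X$ with $m$ large, then $\alpha^d_f$ has no extension $\Ch^d_f\to\Pic_f$.
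\end{Prop}

\begin{proof}
\emph{First step}. The group $H_1(\Delta_X,\ze)$ has a quotient of prime order $\ell$. So $G_X$ contains $G:=\mu_\ell$, which is finite and flat over $B$. We allow $\ell$ to be the characteristic of $k$. By $\iota$ and Grothendieck's existence theorem, we obtain a line bundle $\N$ on $\X\times_BG$. By Lemma \ref{kernel}, it is trivial on each $X_i\times G_k$, and the induced morphism $G_k\to\Pic_X$ is not constant.

For large $m$, choose non-zero sections $s_i\in H^0(X_i,\O(m))$ vanishing on all the double loci in $X_i$. They glue to a section $s$ of $L:=\N(m)|_{X\times G_k}$. By Serre vanishing, $s$ lifts to a section of $\N(m)$. Its zero scheme $\D$ is a relative Cartier divisor over $G$. Since $G$ is flat over $B$, the Chow form of $\D$ is a morphism $g\colon G\to\Ch^d_f$.

\smallskip
\emph{Second step}. We claim that $g|_{G_k}$ factors through a $k$-point. Call a sheaf on $X\times G_k$ constant if it is pulled back from $X$. Set $\widetilde\O:=\bigoplus\O_{X_i}$. The sheaf $L^{-1}\otimes\widetilde\O$ is constant. Since the $s_i$ vanish on the double loci, they embed this sheaf in $\O_{X\times G_k}$, with a constant cokernel $\mathcal F$. This embedding extends $s\colon L^{-1}\to\O$, so there is an exact sequence
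$$0\lra L^{-1}\otimes(\widetilde\O/\O_X)\lra\O_{\D}|_{X\times G_k}\lra\mathcal F\lra0.$$
Filter $\widetilde\O/\O_X$ so that each quotient is a module over some $\O_{X_i}$. These quotients remain constant after tensoring with $L^{-1}$. The claim follows from the multiplicativity of Chow forms.

\smallskip
\emph{Third step}. Suppose that $\ol\alpha$ is an extension. The two morphisms $G\to\Pic_f$ given by $\ol\alpha\circ g$ and by $\N(m)$ agree on $G_K$, and each has a single multidegree on $G_k$. By (T), we can twist each of them by a vertical divisor of $\X$ so that it lands in $J_f$. The twisted morphisms are equal, because $J_f$ is separated and $G$ is flat. By the second step, $\N$ is then constant over $G_k$, a contradiction.
\end{proof}

\begin{Rem}
The regularity of $\X$ cannot be dropped from Theorem \ref{Main}. The quadric $xy=tzw$ degenerates to a union of two planes, which is of compact type. Every line bundle on this union has even degree, so the Abel map of degree one does not extend.
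\end{Rem}

\section{Abel maps for cycles of any dimension}\label{cycles}

We now work over $\CC$, under the hypotheses of Theorem \ref{Cycles}. Set $q:=2r+1$. We take $\DD$ so small that $X\subset\X_\DD:=f^{-1}(\DD)$ is a homotopy equivalence.

\subsection{The Abel--Jacobi map of a singular variety}\label{AJsing}

For a projective scheme $Y$, set
$$J_r(Y):=\big(F^{r+1}H^q(Y,\CC)\big)^\vee\big/H_q(Y,\ze),$$
where $F$ is Deligne's Hodge filtration. Suppose that an $r$-cycle $Z$, supported on an $r$-dimensional algebraic set $S$, bounds an integral chain $\Sigma$ in $Y$. Since $H^q(S)=0$ and $F^{r+1}H^{2r}(S)=0$, we have $F^{r+1}H^q(Y,S)=F^{r+1}H^q(Y)$. Evaluation on $\Sigma$ therefore defines a point $\AJ_Y(Z)\in J_r(Y)$. This is the homological Abel--Jacobi map (compare \cite{Gi}). For smooth $Y$ it is the map of Griffiths.

We view the Chow variety $\Chow_r(\X)$ as Barlet's space of compact cycles \cite{Ba}. For $U\subseteq\X$ open, the class of a cycle in $H_{2r}(U,\ze)$ is locally constant on $\Chow_r(U)$. Among all triples $(b,Z,Z')$ with $Z,Z'$ supported on $X_b$, the condition defining $\Z_r$ is open and closed over $\DD-0$, and also over $0$. It passes to limits, because $H_{2r}(X,\ze)=H_{2r}(\X_\DD,\ze)$. So $\Z_r$ and $\Z_r^{\lim}$ are closed analytic subsets of $\DD\times\Chow_r(\X)^2$. We will use two facts from complex analysis.
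\begin{itemize}
\item[(A1)] If $U$ is a complex manifold and $\psi\in H^r(U,\Omega^r_U)$, then $Z\mapsto\int_Z\psi$ is holomorphic on $\Chow_r(U)$; see \cite{BV}.
\item[(A2)] A compact analytic subset of dimension at most $r$ has arbitrarily small neighborhoods $U$ with $H^j(U,\mathcal F)=0$ for all $j>r$ and all coherent $\mathcal F$. Indeed, it has a basis of strongly $(r+1)$-complete neighborhoods \cite{De}, and the Andreotti--Grauert theorem applies.
\end{itemize}

Set $V:=H_q(X,\Q)=H_q(\X_\DD,\Q)$. For $b\in\DD$, let $\spe_b\colon H_q(X_b,\Q)\to V$ be the map induced by the inclusion.

\begin{Lem}\label{form}
The constant local system $V$ on $\DD$ underlies a variation of Hodge structure $(\V,F)$ of weight $-q$ with the following properties.
\begin{itemize}
\item[(i)] For each $b\in\DD$, the map $\spe_b$ is an injective morphism of mixed Hodge structures to $\V_b$.
\item[(ii)] There is a closed smooth $q$-form $\Theta$ on $\X_\DD$, with values in $V_\CC$, such that $\int_\Sigma\Theta=[\Sigma]$ for each topological $q$-cycle $\Sigma$, and such that the component of $\Theta$ of type $(p,q-p)$ has values in $f^*F^{-p}\V$.
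\end{itemize}
\end{Lem}

\begin{proof}
We use Saito's mixed Hodge modules \cite{Sa90}, which induce Deligne's mixed Hodge structures on cohomology \cite{Sa00}. Let $j\colon B-0\to B$ and $i\colon0\to B$ be the inclusions, and set $\mathbb H^a:=R^af_*\Q|_{B-0}$. Since $\X$ is smooth, the decomposition theorem gives an isomorphism in $D^b\mathrm{MHM}(B)$
$$Rf_*\Q_\X\simeq\bigoplus_a\,(j_*\mathbb H^a\oplus i_*P^a)[-a],$$
where $P^a$ is a polarizable Hodge structure of weight $a$; see \cite[Sections 3 and 4]{KL}. We choose it to induce the identity on the $\mathbb H^a$.

By hypothesis $j_*\mathbb H^q$ is a local system, hence a polarizable variation of Hodge structure on $B$. Let $W$ be its direct sum with the constant variation $P^q_B$. The adjunction $P^q_B\to i_*P^q$ and the decomposition give a morphism
$$u\colon W[-q]\lra Rf_*\Q_\X.$$
On stalks, $u$ gives morphisms of mixed Hodge structures $u_b\colon W_b\to H^q(X_b,\Q)$. They are surjective, and $u_0$ is bijective. Hence $u$ identifies the sections of $W$ over $\DD$ with $H^q(\X_\DD,\Q)=V^\vee$, and $u_b$ becomes the transpose of $\spe_b$. Taking $\V:=W^\vee|_\DD$, we get (i).

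By adjunction and duality, $u$ corresponds to a morphism $\Q_\X\to f^*W^\vee[q]$ in $D^b\mathrm{MHM}(\X)$. Its class in $H^q(\X_\DD,V)=\Hom(V,V)$ is the identity. Apply the filtered de Rham functor, and evaluate on the section $1$ of $F^0\Omega^\bullet_\X$. We see that the identity class comes from the hypercohomology of the subcomplex $F^0\mathcal K^\bullet$ of $\mathcal K^\bullet:=\Omega^\bullet_{\X_\DD}\otimes f^*\V$, where
$$F^0\mathcal K^p:=\Omega^p_{\X_\DD}\otimes f^*F^{-p}\V.$$
A cocycle in the Dolbeault resolution of this subcomplex is the form $\Theta$.
\end{proof}

Let $\W$ be the dual variation of $\V$, and let $\Lambda\subset V$ be the image of $H_q(X,\ze)$. Set
$$\J':=(F^{r+1}\W)^\vee/\Lambda.$$
This is a smooth family of compact tori, because $\W$ is pure of weight $2r+1$. By Lemma \ref{form} (i), its central fiber is $J_r(X)$. The maps $\spe_b$, for $b\ne0$, give an injective morphism of variations of Hodge structure, which extends over $\DD$. It induces a homomorphism $\sigma\colon\J\to\J'$ with kernel $G_r$, and so a closed embedding of $\J/G_r$ in $\J'$.

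\subsection{The extension of the Abel--Jacobi map}

For $(b,Z,Z')\in\Z_r$, choose an integral chain $\Sigma$ in $\X_\DD$ with boundary $Z-Z'$. The vector $\int_\Sigma\Theta\in V_\CC$ is well defined modulo $\Lambda$, and it defines a point $\alpha(b,Z,Z')\in\J'_b$. It is important that $\Sigma$ is not required to lie in a fiber.

\begin{Lem}\label{value}
The map $\alpha$ is the one displayed in Theorem \ref{Cycles} (i).
\end{Lem}

\begin{proof}
Choose $\Sigma$ semialgebraic and contained in $X_b$, and let $S$ be the support of $Z+Z'$. For $\omega\in F^{r+1}\W_b$, consider the closed form $\theta:=\langle\omega,\Theta\rangle$. Since $\omega$ annihilates $F^{-r}\V_b$, at the points of $X_b$ the form $\theta$ has only components of type $(p,q-p)$ with $p\ge r+1$.

Take compatible smooth projective simplicial resolutions of $S$ and $X_b$. The pullback of $\theta$ to the second is a cocycle in $F^{r+1}$ of its de Rham complex. The pullback to the first is zero, as $\dim S\le r$. Thus integration of $\theta$ defines a class in $F^{r+1}H^q(X_b,S)$, which lifts $\spe_b^\vee(\omega)$. By the definition of the Abel--Jacobi map, $\alpha(b,Z,Z')$ is the image of $\AJ_{X_b}(Z-Z')$ under the homomorphism induced by $\spe_b$.
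\end{proof}

\begin{Lem}\label{holomorphic}
The map $\alpha\colon\Z_r\to\J'$ is holomorphic.
\end{Lem}

\begin{proof}
\emph{First step}. Fix $(b_0,Z_0,Z'_0)\in\Z_r$. The support of $Z_0+Z'_0$ has real dimension less than $q$, so $\Theta=d\Phi$ on a neighborhood $U$ of it. Shrink $U$ as in (A2). For a nearby triple $(b,Z,Z')$, the cycle $(Z-Z')-(Z_0-Z'_0)$ bounds an integral chain in $U$. By Stokes' theorem, $\alpha(b,Z,Z')$ is represented by
$$v_0+\int_Z\Phi-\int_{Z'}\Phi,$$
where $v_0\in V_\CC$ is constant. It is therefore enough to prove that, for each holomorphic section $\omega$ of $F^{r+1}\W$, the function
\begin{equation}\label{function}
(b,Z)\mapsto\int_Z\langle\omega(b),\Phi\rangle
\end{equation}
is holomorphic on the space of pairs with $Z$ supported on $U\cap X_b$.

\smallskip
\emph{Second step}. Since $d\Phi=\Theta$ lies in $F^0$, the form $\Phi$ defines a class in the hypercohomology group $H^{2r}(U,\mathcal K^\bullet/F^0)$. Pairing with $f^*\omega$ gives a morphism of complexes
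$$\mathcal K^\bullet/F^0\lra\Omega^{\le r}_{U/\DD}:=\big[\O_U\to\Omega^1_{U/\DD}\to\dots\to\Omega^r_{U/\DD}\big],$$
where the terms are relative K\"ahler differentials. Indeed, $\omega$ annihilates $F^{-p}\V$ for $p\le r$, and the relative differential of $f^*\omega$ is zero. Let $\phi\in H^{2r}(U,\Omega^{\le r}_{U/\DD})$ be the image of the class of $\Phi$.

By (A2), we have $H^{2r-p}(U,\Omega^p_{U/\DD})=0$ for $p<r$, and the kernel of the surjection $\Omega^r_U\to\Omega^r_{U/\DD}$ has no $H^{r+1}$. So both maps
$$H^r(U,\Omega^r_U)\lra H^r(U,\Omega^r_{U/\DD})\lra H^{2r}(U,\Omega^{\le r}_{U/\DD})$$
are surjective. Lift $\phi$ to $\psi\in H^r(U,\Omega^r_U)$.

Let $\widetilde Z$ be a resolution of a compact $r$-dimensional subvariety of $U\cap X_b$. The complex $\Omega^{\le r}_{U/\DD}$ pulls back to the full de Rham complex of $\widetilde Z$. The pullback of $\phi$ is represented both by $\langle\omega(b),\Phi\rangle$ and by $\psi$. Hence (\ref{function}) equals $\int_Z\psi$, which is holomorphic by (A1).
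\end{proof}

\begin{proof}[Proof of Theorem \ref{Cycles} (i) and (ii)]
Part (i) is Lemmas \ref{value} and \ref{holomorphic}. The map $\alpha$ sends a dense open subset of the reduced space $\Z_r^{\lim}$ to the closed submanifold $\J/G_r$ of $\J'$. Hence it sends all of $\Z_r^{\lim}$ there. Now pull back the finite \'etale cover $\J\to\J/G_r$ to the normalization of $\Z_r^{\lim}$. The Abel--Jacobi map is a section of this cover outside a nowhere dense analytic subset, and it extends by normality.
\end{proof}

\begin{Rem}\label{pure}
If $X$ is snc, the hypothesis of Theorem \ref{Cycles} depends only on $X$: it holds if and only if $H^q(X)$ is pure of weight $q$. One implication is Lemma \ref{form}. Conversely, the monodromy is unipotent. If it is not trivial, then the invariant part of the limit mixed Hodge structure has a non-zero piece of weight less than $q$. That invariant part is a quotient of $H^q(X)$, by the local invariant cycle theorem.
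\end{Rem}

\begin{Rem}
If $X$ has a reduced component, then $f$ has a local section. It follows that $H_1(X_b,\ze)\to H_1(X,\ze)$ is surjective, so $G_0=0$. For snc $X$, the map $H_1(X,\ze)\to H_1(\Delta_X,\ze)$ is surjective too. Thus every complex snc variety with a simply connected smoothing is of compact type. This includes the type III degenerations of K3 surfaces, whose dual complexes are spheres.
\end{Rem}

We conclude with the proof of Theorem \ref{Cycles} (iii), based on the classical Godeaux quotient of a quintic surface.

\begin{Exa}\label{godeaux}
Let $G:=\ze/5$ act on $\PP^3=\{x_0+\dots+x_4=0\}\subset\PP^4$ by permuting the coordinates cyclically. Let $F$ be the sum of the fifth powers of a basis of eigencoordinates. Consider the family
$$\mathcal Y:=\{x_0x_1x_2x_3x_4=tF\}.$$
The five planes of $Y_0$ are permuted transitively and have no common point. So $G$ fixes no point of the scheme $Y_0$, closed or not. Hence the torsor $Y_0\to Y_0/G$ is trivial over every point. We restrict to a Zariski neighborhood of $t=0$ over which the action is free and the other fibers are smooth.

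Embed $G$ in an elliptic curve $E$, and consider $(\mathcal Y\times E)/G$. Its natural $G$-torsor is the pullback of both $\mathcal Y\to\mathcal Y/G$ and $E\to E/G$. Take a smooth ample surface in the generic fiber of $(\mathcal Y\times E)/G$, and apply semistable reduction to its closure. After a base change we obtain a projective family $\mathcal S\to B$, with smooth total space and snc special fiber $S$, which maps to $(\mathcal Y\times E)/G$. By the Lefschetz theorem, $H^1(S_b,\Q)=H^1(E/G,\Q)$ for small $b\ne0$. By duality, the monodromy is then trivial in all odd degrees.

Let $\N$ be the line bundle on $\mathcal S$ defined by the torsor and a non-trivial character of $G$. On each component of $S$ the torsor is generically trivial, hence trivial, and so is $\N$. For $b\ne0$, the bundle $\N_b$ is pulled back from $\Pic^0(E/G)$. It has order exactly $5$, because the preimage of $S_b$ in $Y_b\times E$ is ample, hence connected.

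As in the first step of Proposition \ref{converse}, choose sections of $\O(m)$ on the components of $S$ which vanish on the double curves. They glue both to a section of $\O_S(m)$ and to a section of $\N(m)|_S$. For large $m$ both sections lift near $0$. We get families of divisors $D_b\in|\O(m)|$ and $D'_b\in|\N_b(m)|$ with the same limit cycle. The triples $(b,D_b,D_b)$ and $(b,D'_b,D_b)$ thus converge to the same point of $\Z_1^{\lim}$. The Abel--Jacobi map is zero on the first. On the second it is the section $\N_b$ of order $5$, whose limit is not zero because $\J[5]\to\DD$ is a covering. So there is no continuous extension to $\J$.

For arbitrary $0<r<n$, use the family $\mathcal S\times\PP^{n-2}$ and the cycles $D_b\times\PP^{r-1}$ and $D'_b\times\PP^{r-1}$. By the K\"unneth formula, the monodromy is again trivial in odd degrees, and $J_1(S_b)$ is a direct factor of $J_r(S_b\times\PP^{n-2})$ containing these Abel--Jacobi invariants. This proves Theorem \ref{Cycles} (iii).

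Finally, $H^1(S)$ is pure by Remark \ref{pure}. So $H_1(\Delta_S,\ze)$ is finite and $\Pic^0(S)$ is compact. On the other hand, the torsor is connected over $S$, since it is connected over the nearby fibers. Hence $\N|_S$ is not trivial, and $H_1(\Delta_S,\ze)\ne0$ by Lemma \ref{kernel}. The condition of Theorem \ref{Main} is therefore strictly stronger than the compactness of the Picard variety.
\end{Exa}

\end{document}
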